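# A short proof of sharp propagation of chaos in Fisher information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grass, Guillin and Poquet proved that, for mean-field diffusions with smooth coefficients, the relative entropy and relative Fisher information of $k$ out of $N$ particles remain of order $k^2/N^2$. We give a short, self-contained proof. The relative score of one particle, multiplied by the joint density, solves a linear equation. This equation can be marginalised, and one convexity inequality then controls both entropy and Fisher information. The proof needs no Gaussian bounds and no higher-order Fisher informations. It also shows that the entropy bound at time zero is enough to give the Fisher information bound at positive times.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb X$ be $\mathbb R^d$ or $\mathbb T^d$, and fix $T>0$. Consider the particle system
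$$
dX^i_t=F(X^i_t)\,dt+\frac1N\sum_{j=1}^N\Gamma(X^i_t-X^j_t)\,dt+\sqrt2\,dB^i_t,\qquad 1\le i\le N,
$$
and its McKean–Vlasov limit
$$
d\bar X_t=b_t(\bar X_t)\,dt+\sqrt2\,dB_t,\qquad b_t=F+\Gamma*\bar\mu_t,\qquad \bar\mu_t=\operatorname{Law}(\bar X_t).
$$
Let $\mu_t$ be the law of all $N$ particles and $\mu^k_t$ the law of the first $k$. We identify measures with their densities and set
$$
H(\rho|\nu)=\int\rho\log\frac\rho\nu,\qquad I(\rho|\nu)=\int\rho\,\Big|\nabla\log\frac\rho\nu\Big|^2,
$$
$$
H_k(t)=H(\mu^k_t|\bar\mu_t^{\otimes k}),\qquad I_k(t)=I(\mu^k_t|\bar\mu_t^{\otimes k}).
$$
Our assumptions are as follows.

- **(A1)** $F$ and $\Gamma$ are smooth, their derivatives of each positive order are bounded, and $\Gamma$ is bounded.
- **(A2)** $\mu_0$ is exchangeable, and $\bar\mu_0$ is a positive density in $C_b^2$. On $\mathbb R^d$, both have finite moments of all orders.
- **(A3)** $L:=\sup_{t\le T}\|\nabla^2\log\bar\mu_t\|_\infty<\infty$.

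On the torus, (A3) follows from (A1) and (A2); see Section 4.1.

**Theorem.** *Assume (A1)–(A3), and suppose that $H_k(0)\le C_0k^2/N^2$ for $1\le k\le N$. There is a constant $M$, depending only on $C_0,d,T,L,\|\Gamma\|_\infty,\|\nabla\Gamma\|_\infty$ and $\|\nabla F\|_\infty$, with the following properties.*

*(i) If also $I_k(0)\le C_0k^2/N^2$ for $1\le k\le N$, then*
$$
H_k(t)+I_k(t)\le M\frac{k^2}{N^2}\qquad(1\le k\le N,\ 0\le t\le T).
$$

*(ii) With no assumption on $I_k(0)$,*
$$
H_k(t)+t\,I_k(t)\le M\frac{k^2}{N^2}\qquad(1\le k\le N,\ 0<t\le T).
$$

Part (i) contains the main theorem of Grass, Guillin and Poquet [7, Theorem 2.2]. On the torus, the hypotheses are theirs. On $\mathbb R^d$, they assume (A1) and (A3), together with two-sided Gaussian bounds on $m\in\{\mu_0,\bar\mu_0\}$ and the bounds $|\nabla^j\log m|^2\le C(1+|\log m|^j)$ for $j=1,2,3$. These imply the regularity and moment conditions in (A2). Exchangeability is implicit in their statement and is used in their Section 4.

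### 1.2. Previous work

Lacker [8] proved the bound $H_k=O(k^2/N^2)$ by deriving a system of differential inequalities from the BBGKY hierarchy. Wang [10] extended it to singular kernels and showed that such systems can be solved by a comparison principle. The Fisher information bound was first proved in [7], where a Gaussian example with exactly this rate is also given. Grass [6] extended it to non-exchangeable systems, using the key lemma and the regularity estimates of [7]. I know of no other proof.

The proof in [7] has three substantial ingredients.

1. It computes the time derivative of the relative Fisher information between two general Fokker–Planck flows, through a long sequence of integrations by parts and cancellations [7, Lemma 2.4 and Section 3].
2. It justifies this computation for the marginals, whose drifts contain conditional laws. This requires higher-order Fisher informations and maximum-principle estimates on three logarithmic derivatives of the densities [7, Sections 6.1–6.2].
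3. It uses Lacker's theorem to bound a source term, and Lacker's estimates to solve the resulting system.

### 1.3. What is new

We keep the strategy of [7, 8] of proving differential inequalities indexed by $k$, but need none of these three ingredients.

The main change is to differentiate the $N$-particle equation in the position of one particle *before* taking marginals. This gives the linear equation (8). An elementary convexity inequality (Lemma 1) then handles the entropy with $\phi(u)=-\log u$ and the Fisher information with $\phi(u)=u^2$. The square is completed pointwise, before any integration, so no integrability of higher derivatives of the log-density has to be established. A martingale decomposition (Lemma 2) bounds the source terms without a prior entropy estimate.

The weaker hypotheses on $\mathbb R^d$ and part (ii) are by-products.

Several tools are known. Lemma 1 is a form of the general relative entropy inequality [9] with source terms. Differentiating the equation of a density ratio is in the spirit of Bakry–Émery [1] and Fontbona–Jourdain [3]. The description of a marginal score as a conditional expectation is classical and underlies the superadditivity of Fisher information [2]. Inequality (3) appears in [7]. Combining Pinsker's inequality with the chain rule is Lacker's idea [8], and the final comparison argument follows Wang [10].

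## 2. Notation and two lemmas

The letter $C$ denotes constants depending only on $d,T,L,\|\Gamma\|_\infty,\|\nabla\Gamma\|_\infty$ and $\|\nabla F\|_\infty$. The letter $K$ denotes constants that may depend on anything, including $N$; these never enter the final bound. Differential inequalities in $t$ are meant in the sense of distributions on $(0,T)$. We usually omit $t$, and we put $H_{N+1}=H_N$ and $I_{N+1}=I_N$.

Call a function *rapidly decreasing* if it is $O(|x|^{-p})$ for every $p$, uniformly in $t\in[0,T]$. Growth and decay conditions are void on the torus. In Sections 2 and 3 we make the following qualitative assumption, which is removed in Section 4.

> **(R)** The densities $\mu$ and $\bar\mu$ are positive. For $0<t<T$, they and all their space derivatives are $C^1$ in $(t,x)$. For $0\le t\le T$, the functions $\nabla^m\mu$ ($m\ge0$) and $|\nabla\mu|^2/\mu$ are jointly continuous and rapidly decreasing, while $\log\bar\mu$ and $\nabla\log\bar\mu$ are jointly continuous and $O(1+|x|^2)$.

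### 2.1. A convexity inequality

For a vector field $\beta$ on $\mathbb X^k$, write
$$
P_\beta w=\partial_tw-\Delta w+\nabla\cdot(\beta w).
$$
If $\rho>0$ and $P_\beta\rho=0$, the product rule gives
$$
P_\beta(\rho h)=\rho\,\big(\partial_t-\Delta-(2\nabla\log\rho-\beta)\cdot\nabla\big)h. \tag{1}
$$

**Lemma 1.** *Let $|\beta|\le K(1+|x|)$, and let $\rho>0$ and $u$ be classical solutions on $(0,T)\times\mathbb X^k$ of*
$$
P_\beta\rho=0,\qquad P_\beta(\rho u)=\rho g-\nabla\cdot(\rho G).
$$
*Let $\phi$ be smooth and convex on an open interval containing the range of $u$. Suppose that $\phi(u)$, $\phi'(u)g$, $\phi'(u)G$ and $\phi''(u)|G|^2$ belong to $L^1(\rho\,dx\,dt)$. Then*
$$
\frac d{dt}\int\phi(u)\rho\le\int\Big[\phi'(u)g+\tfrac12\phi''(u)\big(|G|^2-|\nabla u|^2\big)\Big]\rho .
$$

*Proof.* By (1) and the chain rule,
$$
P_\beta(\rho\phi(u))=\phi'(u)P_\beta(\rho u)-\rho\phi''(u)|\nabla u|^2 .
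$$
Hence
$$
\begin{aligned}
P_\beta(\rho\phi(u))+\nabla\cdot(\rho\phi'(u)G)
&=\rho\big[\phi'(u)g+\phi''(u)(G\cdot\nabla u-|\nabla u|^2)\big]\\
&\le\rho\big[\phi'(u)g+\tfrac12\phi''(u)(|G|^2-|\nabla u|^2)\big].
\end{aligned}
$$
On the torus, integrate in $x$. In the Euclidean case, integrate against $\chi_n(x)=\chi(x/n)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ near $0$. The functions $\nabla\chi_n$ and $\Delta\chi_n+\beta\cdot\nabla\chi_n$ are uniformly bounded and tend to zero pointwise. Let $n\to\infty$, using Fatou's lemma for the term containing $|\nabla u|^2$ and dominated convergence for the others. ∎

### 2.2. Scores and drift errors

Let $\|\cdot\|$ be the norm of $L^2(\mu_t)$, and let $E_k$ be conditional expectation under $\mu_t$ given $x_1,\dots,x_k$. Thus
$$
\mu^k\,E_kh=\int h\,\mu\;dx_{k+1}\cdots dx_N .
$$
Define
$$
s=\nabla\log\bar\mu,\qquad U=\nabla_1\log\mu-s(x_1),\qquad U_k=E_kU .
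$$
Integrating $\mu U=\nabla_1\mu-s(x_1)\mu$ over the last $N-k$ variables shows that $U_k=\nabla_1\log(\mu^k/\bar\mu^{\otimes k})$. By exchangeability,
$$
I_k=k\|U_k\|^2. \tag{2}
$$
Since $U_k=E_kU_{k+1}$, Pythagoras' theorem gives, for $k<N$,
$$
k\|U_{k+1}-U_k\|^2=k\|U_{k+1}\|^2-k\|U_k\|^2\le I_{k+1}-I_k. \tag{3}
$$
By (R), the functions $\mu^k\log(\mu^k/\bar\mu^{\otimes k})$ and $\mu^k|U_k|^2\le\mu^kE_k|U|^2$ are rapidly decreasing. So $H_k$ and $I_k$ are finite and continuous on $[0,T]$.

The drift of particle $i$ is $b(x_i)+\delta_i(x)$, where
$$
\delta_i(x)=\frac1N\sum_{j=1}^N\Gamma(x_i-x_j)-\Gamma*\bar\mu(x_i).
$$
The field $\delta=(\delta_1,\dots,\delta_N)$ and its space derivatives are bounded.

**Lemma 2.** *For $1\le k\le N$,*
$$
k\|E_k\delta_1\|^2+k\|E_k\nabla_1\delta_1\|^2\le CR_k,\qquad\text{where}\quad R_k:=\frac{k^2}{N^2}+H_k+k(H_{k+1}-H_k).
$$

*Proof.* Up to an error bounded by $C/N$, each component of $\delta_1$ or $\nabla_1\delta_1$ has the form
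$$
S=\frac1N\sum_{j=2}^N\xi_j,\qquad \xi_j=\psi(x_1-x_j)-\psi*\bar\mu(x_1),
$$
where $\psi$ is a component of $\Gamma$ or $\nabla\Gamma$. It suffices to prove $k\|E_kS\|^2\le6R_k$ when $|\psi|\le1$.

Let $m_j=E_{j-1}\xi_j$, and let $\mu^{j|j-1}$ be the conditional law of $x_j$ given $x_1,\dots,x_{j-1}$. Pinsker's inequality gives $m_j^2\le2H(\mu^{j|j-1}|\bar\mu)$. Integrating and using the chain rule for entropy, we get
$$
\|m_j\|^2\le2(H_j-H_{j-1}). \tag{4}
$$
By exchangeability,
$$
E_kS=\frac1N\sum_{j=2}^k(\xi_j-m_j)+\frac1N\sum_{j=2}^km_j+\frac{N-k}N\,m_{k+1},
$$
where the last term is absent if $k=N$. The martingale differences $\xi_j-m_j$ are orthogonal and have norm at most $1$. Cauchy–Schwarz and (4) therefore give
$$
\|E_kS\|^2\le3\Big(\frac k{N^2}+\frac{2k}{N^2}H_k+2(H_{k+1}-H_k)\Big).
$$
Multiply by $k$ and use $k\le N$. ∎

## 3. Proof of the theorem under (R)

On each $\mathbb X^k$, let $P$ denote the operator $P_\beta$ with $\beta=(b(x_1),\dots,b(x_k))$. The Fokker–Planck equations are
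$$
P\bar\mu^{\otimes k}=0,\qquad P\mu=-\nabla\cdot(\mu\delta). \tag{5}
$$
Fix $k$. Integrating the second equation over $x_{k+1},\dots,x_N$ gives
$$
P_\beta\mu^k=0,\qquad\text{where from now on}\quad\beta_j=b(x_j)+E_k\delta_j\quad(j\le k). \tag{6}
$$
We apply Lemma 1 twice, each time with this $\beta$ and with $\rho=\mu^k$.

### Step 1. Entropy

By (5), the ratio $u=\bar\mu^{\otimes k}/\mu^k$ satisfies the equation of Lemma 1 with $g=0$ and $G_j=-u\,E_k\delta_j$. Take $\phi=-\log$. Then $\phi'(u)G$ and $\phi''(u)|G|^2$ are bounded, and $\phi''(u)|\nabla u|^2=|\nabla\log u|^2$. Lemma 1, exchangeability and Lemma 2 give
$$
2\dot H_k\le k\|E_k\delta_1\|^2-I_k\le CR_k-I_k. \tag{7}
$$

### Step 2. The linear equation for the score

Put $\nu=\bar\mu^{\otimes N}$, $f=\mu/\nu$ and $c=2s-b$. By (A1) and (A3), $|\nabla s|+|\nabla c|\le C$. By (1) and (5),
$$
\Big(\partial_t-\Delta-\sum_ic(x_i)\cdot\nabla_i\Big)f=-\sum_i\big(\nabla_i+s(x_i)\big)\cdot(f\delta_i).
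$$
Let $\partial_\alpha$, for $1\le\alpha\le d$, be the derivative in the $\alpha$-th coordinate of $x_1$. Applying it gives
$$
\begin{aligned}
\Big(\partial_t-\Delta-\sum_ic(x_i)\cdot\nabla_i\Big)\partial_\alpha f
={}&\partial_\alpha c(x_1)\cdot\nabla_1f-f\,\partial_\alpha s(x_1)\cdot\delta_1\\
&-\sum_i\big(\nabla_i+s(x_i)\big)\cdot\partial_\alpha(f\delta_i).
\end{aligned}
$$
Multiply by $\nu$, and use (1) together with $\nu\nabla_1f=\mu U$. Writing $U^\alpha$ for the components of $U$, we obtain
$$
P(\mu U^\alpha)=\mu\big[\partial_\alpha c(x_1)\cdot U-\partial_\alpha s(x_1)\cdot\delta_1\big]-\nabla\cdot\big[\mu\,(U^\alpha\delta+\partial_\alpha\delta)\big]. \tag{8}
$$

Now integrate (8) over $x_{k+1},\dots,x_N$. This is allowed by (R), because $s$ and $c$ are evaluated only at $x_1$, which is not integrated. Then add $\sum_{j\le k}\nabla_j\cdot(\mu^kU_k^\alpha E_k\delta_j)$ to both sides, which turns $P$ into $P_\beta$. The result is
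$$
P_\beta(\mu^kU_k^\alpha)=\mu^kg^\alpha-\nabla\cdot(\mu^kG^\alpha), \tag{9}
$$
where
$$
\begin{aligned}
g^\alpha&=\partial_\alpha c(x_1)\cdot U_k-\partial_\alpha s(x_1)\cdot E_k\delta_1,\\
G_j^\alpha&=E_k\partial_\alpha\delta_j+E_k\big[(U^\alpha-U_k^\alpha)\delta_j\big]\qquad(j\le k).
\end{aligned}
$$

### Step 3. Fisher information

The functions $U_k^\alpha$, $g^\alpha$ and $G^\alpha$ are square integrable, since $U$ is. Apply Lemma 1 to (9) with $\phi(u)=u^2$, discard the negative term, and sum over $\alpha$:
$$
\frac d{dt}\|U_k\|^2\le C\|U_k\|^2+C\|E_k\delta_1\|^2+\sum_{\alpha=1}^d\sum_{j=1}^k\|G_j^\alpha\|^2. \tag{10}
$$

The first term of $G_j^\alpha$ is controlled by Lemma 2 when $j=1$. When $j\ne1$ it is at most $C/N$, because only one summand of $\delta_j$ depends on $x_1$.

The second term of $G_j^\alpha$ vanishes if $k=N$. If $k<N$, the part of $\delta_j$ that depends only on $x_1,\dots,x_k$ does not contribute to it, since $E_k(U-U_k)=0$. Both $\mu$ and $U$ are symmetric in $x_{k+1},\dots,x_N$, so the remaining $N-k$ summands contribute equally. Conditioning first on $x_1,\dots,x_{k+1}$, we find
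$$
E_k\big[(U^\alpha-U_k^\alpha)\delta_j\big]=\frac{N-k}N\,E_k\big[(U^\alpha_{k+1}-U_k^\alpha)\,\Gamma(x_j-x_{k+1})\big].
$$
By (3), the squared norm of this expression is at most $\|\Gamma\|_\infty^2(I_{k+1}-I_k)/k$. Thus, for all $k\le N$,
$$
\sum_{\alpha,j}\|G_j^\alpha\|^2\le C\Big(\|E_k\nabla_1\delta_1\|^2+\frac k{N^2}+I_{k+1}-I_k\Big).
$$
Multiplying (10) by $k$, and using (2) and Lemma 2, gives
$$
\dot I_k\le C\big(R_k+I_k+k(I_{k+1}-I_k)\big). \tag{11}
$$

### Step 4. Comparison

Set $z_k=H_k+I_k$ in case (i), and $z_k=2H_k+tI_k$ in case (ii). In case (ii), the term $-I_k$ in (7) cancels the term that comes from differentiating the factor $t$. Both $H_k$ and $I_k$ are nondecreasing in $k$, by (4) and (3). So in either case, (7) and (11) give
$$
\dot z_k\le A\Big(\frac{k^2}{N^2}+z_k+k(z_{k+1}-z_k)\Big),\qquad z_k(0)\le2C_0\frac{k^2}{N^2},
$$
where $z_{N+1}=z_N$ and $A$ is a constant of the same kind as $C$.

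Let $y_k=(1+2C_0)e^{5At}k^2/N^2$ for $k\le N$, and $y_{N+1}=y_N$. Since $k((k+1)^2-k^2)\le3k^2$,
$$
\dot y_k=5Ay_k\ge A\Big(\frac{k^2}{N^2}+y_k+k(y_{k+1}-y_k)\Big).
$$
The continuous functions $w_k=z_k-y_k$ therefore satisfy $w_k(0)\le0$ and
$$
\dot w_N\le Aw_N,\qquad \dot w_k\le A(1-k)w_k+Ak\,w_{k+1}\quad(k<N).
$$
The first inequality gives $w_N\le0$. If $w_{k+1}\le0$, the second shows that $e^{A(k-1)t}w_k$ is nonincreasing, so $w_k\le0$. By downward induction,
$$
z_k(t)\le(1+2C_0)\,e^{5At}\,\frac{k^2}{N^2}\qquad(1\le k\le N,\ 0\le t\le T). \tag{12}
$$
This proves the theorem under (R).

## 4. Removing assumption (R)

### 4.1. Smooth initial data

We show that (R) holds if $\mu_0$ is a positive Schwartz density. On the torus, this means a positive smooth density.

Consider a diffusion with noise $\sqrt2\,dB$, initial density $\rho_0$, and a continuous drift $v_t(x)$ whose space derivatives of each positive order are bounded and jointly continuous. Its density is given by the Feynman–Kac formula
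$$
\begin{aligned}
\rho_t(x)&=\mathbb E\Big[\rho_0(Z_t)\exp\Big(-\int_0^t(\nabla\cdot v_{t-r})(Z_r)\,dr\Big)\Big],\\
Z_r&=x-\int_0^rv_{t-q}(Z_q)\,dq+\sqrt2\,B_r .
\end{aligned} \tag{13}
$$
Indeed, for a fixed noise path this is Liouville's change-of-variables formula, with $Z$ the backward flow; one then averages over the noise.

Because the noise is additive, Gronwall's lemma bounds each $x$-derivative of $Z_r$ of positive order by a deterministic constant. The exponential in (13) and its $x$-derivatives are therefore bounded as well. It follows that if $\rho_0$ is positive and in $C_b^m$, then $\rho$ is positive, and its space derivatives up to order $m$ are jointly continuous for $0\le t\le T$.

Gronwall's lemma also gives
$$
1+|x|\le K(1+|Z_t|)\Big(1+\sup_{r\le T}|B_r|\Big).
$$
The last factor has moments of all orders. So if $\rho_0$ is Schwartz, differentiating (13) shows that $\rho$ and all its space derivatives are rapidly decreasing.

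*The limit density.* These facts apply to $\bar\mu$ with $v=b$ and $m=2$. On the torus, (A3) follows by compactness. On $\mathbb R^d$, (A3) and Taylor's formula at $x=0$ give the growth bounds in (R).

By Itô's formula and the moment assumption, $b$ and its space derivatives are Lipschitz in $t$. We use interior parabolic regularity [4, Chapter 3, Section 5]: if all space derivatives of the coefficients of a uniformly parabolic equation are locally Hölder continuous, then a classical solution has space derivatives of all orders, and each is $C^1$ in $(t,x)$. This gives the required smoothness of $\bar\mu$ for $0<t<T$.

*The particle density.* The same facts show that $\mu$ is positive, with jointly continuous and rapidly decreasing space derivatives of all orders. Its equation gives the regularity in time.

It remains to bound $|\nabla\mu|^2/\mu$, for which we use Glaeser's argument [5]. Let
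$$
\kappa(x)=\sup_{|y-x|\le1}\big(\mu+|\nabla\mu|+|\nabla^2\mu|\big)(y),\qquad h=-\frac{\nabla\mu(x)}{\kappa(x)} .
$$
Then $|h|\le1$, and Taylor's formula gives
$$
0\le\mu(x+h)\le\mu(x)-\frac{|\nabla\mu(x)|^2}{2\kappa(x)} .
$$
Hence $|\nabla\mu|^2/\mu\le2\kappa$, which is rapidly decreasing. This proves (R).

### 4.2. General initial data

For a fixed positive $C^1$ density $\nu$, the functionals $H(\cdot|\nu)$ and $I(\cdot|\nu)$ are convex and weakly lower semicontinuous. This follows from the standard dual formulas
$$
H(\rho|\nu)=\sup_{\varphi\in C_b}\Big(\int\varphi\,d\rho-\log\int e^\varphi\,d\nu\Big),
$$
$$
I(\rho|\nu)=\sup_{v\in C_c^\infty}\int\big(2\nabla\cdot v+2v\cdot\nabla\log\nu-|v|^2\big)\,d\rho .
$$

Start the particles from $X_0+\varepsilon\zeta$, where $\zeta$ is an independent standard Gaussian vector in $\mathbb R^{dN}$. Leave $\bar\mu$, and hence $L$, unchanged. The new initial law $\mu_0^\varepsilon$ is exchangeable and positive. It is Schwartz because $\mu_0$ has moments of all orders. So (R) holds for the new system.

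To estimate its initial entropy and Fisher information, write $\rho=\mu_0^k$ and $\nu=\bar\mu_0^{\otimes k}=e^{-V}$. The field $\nabla V$ is $L$-Lipschitz. For a translate $\rho_h=\rho(\cdot-h)$, we have
$$
\begin{aligned}
H(\rho_h|\nu)&=H(\rho|\nu)+\int\big(V(x+h)-V(x)\big)\rho
\le H(\rho|\nu)+h\cdot\int\rho\,\nabla V+\frac L2|h|^2,\\
I(\rho_h|\nu)&=\int\big|\nabla\log\rho(x)+\nabla V(x+h)\big|^2\rho
\le2I(\rho|\nu)+2L^2|h|^2 .
\end{aligned}
$$
Average over $h=\varepsilon(\zeta_1,\dots,\zeta_k)$ and use convexity:
$$
H_k^\varepsilon(0)\le H_k(0)+\tfrac12Ldk\,\varepsilon^2,\qquad I_k^\varepsilon(0)\le2I_k(0)+2L^2dk\,\varepsilon^2 .
$$
For all sufficiently small $\varepsilon$, the new system thus satisfies the hypotheses of (i), or of (ii), with $2C_0+1$ in place of $C_0$. It therefore satisfies (12) with that constant.

Finally, drive both systems with the same Brownian motions. The drift is Lipschitz, so $|X_t^\varepsilon-X_t|\le K\varepsilon|\zeta|$. Hence each marginal of $\mu_t^\varepsilon$ converges weakly to the corresponding marginal of $\mu_t$ as $\varepsilon\to0$. Lower semicontinuity gives both parts of the theorem, with
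$$
M=(3+4C_0)\,e^{5AT}.\qquad ∎
$$

## References

[1] D. Bakry and M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX, Lecture Notes in Math. 1123, Springer, 1985, 177–206.

[2] E. A. Carlen, *Superadditivity of Fisher's information and logarithmic Sobolev inequalities*, J. Funct. Anal. 101 (1991), 194–211.

[3] J. Fontbona and B. Jourdain, *A trajectorial interpretation of the dissipations of entropy and Fisher information for stochastic differential equations*, Ann. Probab. 44 (2016), 131–170.

[4] A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.

[5] G. Glaeser, *Racine carrée d'une fonction différentiable*, Ann. Inst. Fourier 13 (1963), no. 2, 203–210.

[6] J. Grass, *Quantitative large population limit for non exchangeable diffusions in Fisher information*, arXiv:2604.11385 (2026).

[7] J. Grass, A. Guillin and C. Poquet, *Propagation of chaos in Fisher information*, arXiv:2511.20078 (2025).

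[8] D. Lacker, *Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions*, Probab. Math. Phys. 4 (2023), 377–432.

[9] P. Michel, S. Mischler and B. Perthame, *General relative entropy inequality: an illustration on growth models*, J. Math. Pures Appl. 84 (2005), 1235–1260.

[10] S. Wang, *Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels*, arXiv:2403.13161 (2024).
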